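\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Thompson Moonshine in Weight $3/2$ with an Arbitrary Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

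\begin{abstract}
Khaqan constructed virtual modules for Thompson's sporadic simple group whose McKay--Thompson series are weight $\frac32$ modular forms $6q^{-5}+O(q)$. We prove that such modules exist with polar part $6q^{-D}$ for every positive non-square discriminant $D$. No other $D$ is possible, and $6$ is the least constant that works for all of them. The dimensions of these modules detect the finiteness of Mordell--Weil groups of both real and imaginary quadratic twists of elliptic curves of conductor $19$.
\end{abstract}

\maketitle

\section{Introduction}

Moonshine began with the equation $196884=1+196883$, which ties the elliptic modular invariant to the monster. The conjectures of Conway and Norton \cite{CN} that grew out of it were settled by Borcherds \cite{B1}. Several later examples have half-integral weight. Harvey and Rayhaun \cite{HR} attached a form $2q^{-3}+O(1)$ of weight $\frac12$ to each conjugacy class of Thompson's group $Th$, and Griffin and Mertens \cite{GM} proved that these forms are the graded traces on a supermodule. A second module with a pole of the same order appears in \cite{DHR}. In weight $\frac32$ there are modules for the O'Nan group \cite{DMO} and for cyclic groups of prime order \cite{CDM}, and Khaqan \cite{Kh} obtained virtual $Th$-modules with polar part $6q^{-5}$.

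The proofs in \cite{GM,DMO,Kh} treat one pole at a time, by checking congruences up to a Sturm bound on a computer. Khaqan's form, however, is a multiple of one member of Zagier's infinite family \cite{Z}
\begin{equation}\label{zag}
q^{-D}-\sum_{n>0}A(D,n)q^n,\qquad D>0,\quad D\equiv0,1 \pmod 4,\quad D\ \text{not a square},
\end{equation}
whose coefficients are twisted traces of singular moduli. We show that Thompson moonshine holds for the whole family.

Let $D\equiv 0,1\pmod 4$ and $m$ be positive integers. We say that a graded virtual $Th$-module $W=\bigoplus_{n>0}W_n$ \emph{has polar part $mq^{-D}$} if, for each $g\in Th$, the series
\[
mq^{-D}+\sum_{n>0}\tr(g|W_n)q^n
\]
has the following properties. For $(m,D)=(6,5)$ they are those of \cite[Proposition 3.1]{Kh}.
\begin{enumerate}
\item It is a weakly holomorphic form of weight $\frac32$ in the Kohnen plus space of level $4|g|$, with the multiplier used in \cite{Kh} (see Section \ref{forms}).
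\item Its coefficients are integers. It vanishes at the cusps other than $\infty$, apart from the pole of order $D/4$ that the plus space condition forces when $|g|$ is odd.
\end{enumerate}
Let $S_g$ be the space of cusp forms with property (1).

\begin{theorem}\label{main}
Let $D\equiv0,1\pmod4$ be positive.
\begin{enumerate}
\item[(a)] If $D$ is not a square, there is a virtual $Th$-module with polar part $6q^{-D}$. The modules with this polar part form a coset of a lattice that is independent of $D$. Its rank is $\sum\dim S_g$, summed over the rational conjugacy classes.
\item[(b)] If $D$ is a square, there is no module with polar part $mq^{-D}$ for any $m$.
\item[(c)] A module with polar part $mq^{-5}$ exists if and only if $6\mid m$.
\end{enumerate}
\end{theorem}

The case $D=5$ of (a) is the existence theorem of \cite{Kh}, which our proof does not assume. Parts (b) and (c) show that the range of $D$ and the uniform constant $6$ are both best possible. By taking sums and tensor products, one also obtains every polar part $6\sum_D\chi_D(g)q^{-D}$, where $D$ runs over finitely many non-square discriminants and the $\chi_D$ are rational virtual characters. As in \cite{Kh}, the modules are virtual. We do not determine the least $m$ for individual $D\ne5$.

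Varying $D$ brings real quadratic twists into the arithmetic application. We write $E^d$ for the twist of an elliptic curve $E$ by $d$.

\begin{theorem}\label{ell}
Let $E/\Q$ have conductor $19$, and let $D>1$ and $d<0$ be coprime fundamental discriminants with $\left(\frac{Dd}{19}\right)=-1$. Let $W$ have polar part $6q^{-D}$. If $19\nmid\dim W_{|d|}$, then $E^D(\Q)$ and $E^d(\Q)$ are both finite.
\end{theorem}

This is a short consequence of formulas of Zagier and Gross. For $D=5$ it gives \cite[Theorem 1.1]{Kh} when $5\nmid d$.

Here is an outline of the proof of Theorem \ref{main}. The duality between weights $\frac32$ and $\frac12$ \cite{Z,B2} turns the problem, for all $D$ at once, into a question about the integral structure of spaces of weight $\frac12$ forms. Following Thompson's method (see \cite{Sm}), we examine one $p$-section of $Th$ at a time. The deepest congruences involve only levels of genus zero. There the weight $\frac12$ forms are generated over a polynomial ring by two forms, one of which can be taken from \cite{GM}, so a few identities between Hauptmoduln suffice. (Integral bases at the odd prime levels of genus zero are studied in \cite{GJ}.) At the other levels we need bounds for denominators and congruences to small moduli. We get these by counting zeros on modular curves modulo $p$, using techniques of Deligne and Rapoport \cite{DR}. Given \cite{GM} and the character table of $Th$, all the calculations can be done by hand.

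Section \ref{back} fixes notation and sets up the duality. Section \ref{series} bounds denominators and compares different levels. Theorem \ref{main} is proved in Section \ref{mult}, and Theorem \ref{ell} in Section \ref{curves}. The group-theoretic data are in the appendix.

\section{Background and Notation}\label{back}

We put $q=e^{2\pi i\tau}$, $\eta_k=\eta(k\tau)$, $S=\mat0{-1}10$ and $U=\mat1101$. Classes are named as in \cite{At}, and $N$ denotes the order of $g$. For a prime $p$, we let $v_p(f)$ be the least valuation of a coefficient of $f$, at a fixed prime above $p$. If $V$ is a space of series, $V^\circ$ is its set of $p$-integral elements. A bar over a series denotes reduction modulo $p$.

\subsection{Rational Characters}
Let $L$ be the ring of rational-valued virtual characters of $Th$. We view them as functions on the $39$ rational conjugacy classes, and write $\one_g$ for the indicator function of the class of $g$. A \emph{$p$-section} $\Sigma$ is the set of rational classes with a given $p$-regular part. By Brauer's theorem its indicator function lies in $L\otimes\Z_{(p)}$, so
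\[
L\otimes\Z_{(p)}=\prod_\Sigma L_\Sigma .
\]
The ring $L_\Sigma$ contains $|C(g)|\one_g$ for $g\in\Sigma$, where $C(g)$ is the centralizer. It also contains the restriction of every character that is rational on $\Sigma$. The values of an element of $L_\Sigma$ are congruent to each other modulo $p$. Moreover
\begin{equation}\label{extra}
16\cdot\one_{12AB},\ \ 4\cdot\one_{24AB},\ \ 4\cdot\one_{24CD}\in L\otimes\Z_{(2)},\qquad 3(\one_{36A}+\one_{36BC})\in L\otimes\Z_{(3)}.
\end{equation}
Indeed, each support consists of $p$ conjugacy classes with the same $p$-regular part, so the values of a character on them add up to an integer divisible by $p$.

When $p^2$ divides all the centralizer orders in $\Sigma$, we put
\[
I_\Sigma=\sum_{g\in\Sigma}\Z_{(p)}\frac{|C(g)|}{p}\one_g,\qquad R_\Sigma=L_\Sigma+I_\Sigma .
\]
Then $R_\Sigma$ is a ring, $pR_\Sigma\subset L_\Sigma$, and the values of an element of $R_\Sigma$ are again congruent modulo $p$.

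\subsection{Modular Forms}\label{forms}
Let $\theta=(\theta_0,\theta_1)$, where $\theta_i=\sum_{n\equiv i\,(2)}q^{n^2/4}$. For a pair $f=(f_0,f_1)$, let $f|\gamma$ be the weight $\frac12$ action of $\SL_2(\Z)$ given by the Weil representation, so that $\theta|\gamma=\theta$. With $r=r_g$ as in Table \ref{classes}, put
\[
\psi_g\mat abcd=e^{-2\pi i\,rcd/N}\qquad\text{on }\Gamma_0(N).
\]
Let $V_g$ be the space of weakly holomorphic pairs with rational coefficients that satisfy $f|\gamma=\psi_g(\gamma)f$ on $\Gamma_0(N)$ and are bounded at the cusps other than $\infty$. We write $c_f(n)$ for the coefficient of $q^{n/4}$, and call $f$ a \emph{square series} if $c_f(n)=0$ unless $n\in\{0,1,4,9,\dots\}$.

Let $V_g^\vee$ be the space of weight $\frac32$ pairs with the dual transformation law that vanish at the cusps other than $\infty$. The map $F\mapsto F_0(4\tau)+F_1(4\tau)$ identifies pairs on $\Gamma_0(N)$ with plus space forms of level $4N$. Properties (1) and (2) then say that the series of $g$ is an integral element of $V_g^\vee$. From now until Section \ref{sharp} we fix a non-square $D$ and put
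\[
\G_g=\{F\in V_g^\vee: F=q^{-D/4}+O(q^{3/4})\}.
\]

\emph{The holomorphic elements of $V_g$ are square series.} To see this, let $h$ be the denominator of $r$. Such an element gives a form of level $4Nh$ with trivial character. By the Serre--Stark theorem \cite{SS}, a non-square exponent would require $Nh$ to be divisible by $128$, by $432$, or by the cube of a prime $\ell\ge5$. This never happens.

\begin{theorem}[Griffin--Mertens \cite{GM}]\label{GMthm}
There are forms $f^g\in V_g$ with principal part $q^{-3/4}$ such that the tuple $(2f^g)_g$ has coefficients in $L$. Its coefficient of $q^{5/4}$ is minus the sum of the two irreducible characters of degree $85995$.
\end{theorem}

The class $12AB$ is set apart in \cite{GM}, but the two multipliers distinguished there agree on $\Gamma_0(48)$.

The bracket $[f,f']=f_0f_1'-f_1f_0'$ is a scalar form of weight $1$. Its multiplier is that of $\eta^6$ times those of $f$ and $f'$. Put
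\[
\xi=\tfrac12\bigl(\theta(\tau)-\theta(9\tau)\bigr)=(q+\cdots,\ q^{1/4}+\cdots),\qquad \vartheta=\theta-3\xi .
\]
The transformation law of $\theta$ gives
\begin{equation}\label{thetas}
\vartheta\in V_{3A},\qquad \vartheta|S=\xi(\tau/9),\qquad [\theta,\xi]=\eta_3^2 .
\end{equation}
In particular $\vartheta$ has no zero on $\HH$, and $\psi_{3A}$ is the multiplier of $\eta_3^2/\eta_1^6$.

By ``cusp $c$'' we mean a cusp with denominator $c\mid N$. Orders of vanishing are measured in local parameters on $X_0(N)$. At a cusp $c$ of width $w$, the two components of the expansion of $f\in V_g$ have exponents
\begin{equation}\label{orders}
\kappa_c\quad\text{and}\quad\kappa_c+\frac w4\pmod 1,\qquad\text{where }\kappa_c=\frac{rc}{\gcd(c,N/c)} .
\end{equation}
If $4\mid N$, then $V_g$ is the direct sum of its two components, and $f_i/\theta_i$ has order $\kappa_c$ modulo $1$. Here $\theta_0$ vanishes only at the cusps $c\equiv2\pmod4$, and $\theta_1$ only at the cusps $c\equiv0\pmod 4$, in each case to order $w/4$. The degrees quoted below come from \eqref{thetas}, \eqref{orders} and the valence formula.

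\subsection{Duality}
Let $(F,f)$ be the constant term of $F_0f_0+F_1f_1$. By Serre duality (compare \cite[Theorem 3.1]{B2}), $V_g^\vee$ is the annihilator of $V_g$ among all formal Laurent series. The principal parts of elements of $V_g$ are cut out by finitely many cusp forms, and these have bounded denominators. So the integral principal parts that occur form a direct summand of the module of all integral principal parts. This proves the following, over $\Z$ or over $\Z_{(p)}$.
\begin{itemize}
\item[(E)] Every integral linear functional on the integral principal parts of elements of $V_g$ is the pairing with an integral series having only positive exponents.
\end{itemize}
The same argument applies to $\bigoplus V_g$ with any lattice of coefficients, to spaces of scalar forms, and to truncation at any exponent.

\begin{lemma}\label{global}
Suppose that for every $p$ and every $p$-section $\Sigma$ there are $F_g\in\G_g$ such that $(6F_g)_{g\in\Sigma}$ has coefficients in $L_\Sigma$. Then there is a module with polar part $6q^{-D}$.
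\end{lemma}

\begin{proof}
Let $(f_g)\in\bigoplus V_g$ have its principal coefficients in the lattice dual to $L$. The number $-6\sum_gc_{f_g}(D)$ depends only on the principal part, because holomorphic forms are square series. Pairing with the given $F_g$ shows that this number is $p$-integral for every $p$. By (E) it is given by a series $G$ with positive exponents and coefficients in $L$. Now $6q^{-D/4}+G$ annihilates $\bigoplus V_g$, so its entries lie in $6\G_g$.
\end{proof}

We call a space $V$ \emph{$p$-good} if every $f\in V^\circ$ whose principal part is divisible by $p$ is congruent modulo $p$ to a holomorphic element of $V^\circ$. Equivalently, a form with $p$-integral principal part is $p$-integral up to a holomorphic form. We call $V$ \emph{nearly $2$-good} if the first condition holds for principal parts divisible by $4$. Equivalently, twice a form with $2$-integral principal part is $2$-integral up to a holomorphic form.

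We write $g\to g'\pmod{p^k}$ if every element of $V_g^\circ$ is congruent modulo $p^k$ to the sum of an element of $V_{g'}^\circ$ and a square series.

\begin{lemma}\label{lift}
If $V_g$ is nearly $2$-good, then $2F$ is $2$-integral for some $F\in\G_g$. If $V_g$ is $p$-good, then:
\begin{enumerate}
\item[(a)] Some $F\in\G_g$ is $p$-integral.
\item[(b)] Every $p$-integral series $G=q^{-D/4}+O(q^{3/4})$ with $(G,V_g^\circ)\subset p^k\Z_{(p)}$ is congruent modulo $p^k$ to an element of $\G_g$. This applies to every $p$-integral $G\in\G_{g'}$ if $g\to g'\pmod{p^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (E) to the functionals $-2c_f(D)$, $-c_f(D)$ and $p^{-k}(G,f)$.
\end{proof}

\begin{lemma}\label{ring}
Let $R$ be a $\Z_{(p)}$-algebra of functions on a set of classes. Let $\mathbf T=q^{-1}+\cdots$ be a tuple of Hauptmoduln for the groups $\Gamma_0(|g|)$, and let $\mathbf A=q^{-1}+\cdots$ and $\mathbf B=q^{-3/4}+\cdots$ be tuples of elements of the $V_g$. If these three tuples have coefficients in $R$, so does every tuple $(F_g)$ with $F_g\in\G_g$.
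\end{lemma}

\begin{proof}
For each positive $n\equiv0,3\pmod4$, some $R$-linear combination $\mathbf f$ of the $\mathbf T^k\mathbf A$ and $\mathbf T^k\mathbf B$ has principal part $q^{-n/4}$. The coefficient of $q^{n/4}$ in $(F_g)$ is $-c_{\mathbf f}(D)$.
\end{proof}

\subsection{Reduction Modulo $p$}
We use the following form of the $q$-expansion principle \cite[VII.3.12]{DR}.
\begin{itemize}
\item[(Q)] If $\phi$ is modular for $\Gamma(n)$ and $p^s\,\|\,n$, then $v_p(\phi|\gamma)=v_p(\phi)$ for all $\gamma\in\Gamma_0(p^s)$.
\end{itemize}
Consequently, taking the norm from $\Gamma_0(p^sM)$ to $\Gamma_0(p^s)$, where $p\nmid M$, multiplies the valuation at each cusp by the index.

Let $V$ be the space of scalar weakly holomorphic forms on $\Gamma_0(N)$ with rational coefficients, given weight and congruence multiplier, and given lower bounds for the orders at the cusps other than $\infty$. For an exponent $\kappa$ allowed by the multiplier, the forms of order at least $\kappa$ at $\infty$ are the sections of a line bundle $\mathcal L_\kappa$. Let $\delta_\kappa$ be its degree. When $0\le\kappa<1$ we omit the subscript and call $\delta$ the \emph{degree of $V$}. Zeros beyond those forced by the bounds and the multiplier are called \emph{free}. Let $g_N$ be the genus of $X_0(N)$.

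\begin{lemma}\label{line}
\hfill
\begin{enumerate}
\item[(a)] If $\phi\in V^\circ$ and $\bar\phi\ne0$, then $\ord_\infty\bar\phi\le\kappa+\delta_\kappa$. If equality holds and $\mathcal L(-\delta\infty)$ is torsion, then it is trivial, or $p=2$ and it has order $2$.
\item[(b)] If $\delta_\kappa\ge2g_N$, then $V^\circ$ contains a form $q^\kappa+\cdots$.
\item[(c)] If $\delta<0$ or $\delta>2g_N-2$, then $V$ is $p$-good. This always applies in genus zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The Tate curve embeds the $p$-adic disc $|q|<1$ in $X_0(N)$. By Weierstrass preparation, $\phi$ has $\ord_\infty\bar\phi-\ord_\infty\phi$ zeros in the punctured disc. They are among its $\kappa+\delta_\kappa-\ord_\infty\phi$ free zeros away from $\infty$, which gives the bound. In the case of equality all free zeros lie in the disc, so $\mathcal L(-\delta\infty)$ lies in the formal group of the N\'eron model of $J_0(N)$ over $\Z_p$. The torsion of that group is trivial for odd $p$, and killed by $2$ for $p=2$.

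In (b), the forms of order at least $-\kappa$ in the dual space are the sections of a bundle of degree $2g_N-1-\delta_\kappa<0$. By (a), the coefficient of $q^{-\kappa}$ of a dual form is therefore an integral functional of its terms of lower order. Now apply (E). Part (c) follows from (a) and (b).
\end{proof}

The classes to which we apply (a) have multiples supported at the cusps, so they are torsion by the Manin--Drinfeld theorem. To see that one is non-trivial we sometimes use that an eta product with a non-integral exponent has unbounded denominators.

Next let $p\in\{2,3\}$ and $N=p^sM$ with $p\nmid M$. The component of $X_0(N)$ modulo $p$ through $\infty$ is $X_0(M)$, and $E_4\equiv1\pmod p$. So if $\phi$ is a $p$-integral scalar form of weight $k$ on $\Gamma_0(N)$ and $\bar\phi\neq0$, a power of $\bar\phi$ is a rational function on $X_0(M)$ over $\F_p$. Let $Z(\phi)\in\Q$ be the total order of the poles of $\bar\phi$ at the supersingular points, with zeros counted negatively. This is also the degree of the divisor of $\bar\phi$ on the ordinary locus, cusps included. That divisor is the specialization of part of the divisor of $\phi$, so
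\begin{equation}\label{Zbound}
Z(\phi)\le\frac k{12}[\SL_2(\Z):\Gamma_0(N)]-\sum_{\text{cusps }c,\ p^s\nmid c}\ord_c\phi-\sum_{x\text{ elliptic}}\ord_x\phi .
\end{equation}
There is a single supersingular point for $p=3$ and $M=1,2$, and for $p=2$ and $M=3,5,9$. For $p=2$ and $M=7$ there are two, conjugate over $\F_2$, so a rational function over $\F_2$ has even $Z$. In all these cases $Z(\phi+\phi')\le\max(Z(\phi),Z(\phi'))$ whenever $\bar\phi/\bar\phi'$ is a rational function.

\section{McKay--Thompson Series}\label{series}

Together with Lemma \ref{lift}, the following proposition supplies candidates for the McKay--Thompson series with controlled denominators.

\begin{proposition}\label{good}
For $g\in\{15AB,21A,30AB,39AB\}$ the space $V_g$ is nearly $2$-good. For all other pairs $(g,p)$ it is $p$-good.
\end{proposition}

Throughout this section $g'$ is the $p$-regular part of $g$, $M$ is its order, and $\mu$ is the index of $\Gamma_0(M)$ in $\SL_2(\Z)$.

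\subsection{Using Traces}
If the multiplier $\psi$ of $f$ extends to $\Gamma_0(n)$, let $\Tr_nf=\sum\psi(\gamma)^{-1}f|\gamma$ be the trace to that group. If the only pole of $f$ is at $\infty$, the same is true of $\Tr_nf$, and the principal parts agree.

Let $p=2$ and $\sigma=\mat10M1$. For a function $\alpha$ on $\Gamma_0(4M)$, put $v'(\alpha)=v_2(\alpha|\sigma^2)$ and $v''(\alpha)=v_2(\alpha|\sigma)$. For $f=(\alpha\theta_0,\beta\theta_1)$ we have
\begin{equation}\label{two}
\begin{aligned}
\Tr_{2M}f-f&=\zeta\cdot\bigl((\beta|\sigma^2)\theta_0,\ (\alpha|\sigma^2)\theta_1\bigr),\\
v_2(\Tr_Mf-\Tr_{2M}f)&\ge1+\min(v''(\alpha),v''(\beta)),
\end{aligned}
\end{equation}
with $\zeta$ a root of unity. The first line holds because the Weil matrix of $\sigma^2$ is antidiagonal. The difference in the second line is a unit times $\sum_{j=0}^3f|\sigma U^j$, which is four times a subseries of $f|\sigma$. The entries of the Weil matrix of $\sigma$ are roots of unity divided by $\sqrt2$, so conjugating by it loses one factor of $2$. If $3\mid M$, then \eqref{two} also holds with $\vartheta$ in place of $\theta$.

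\begin{lemma}\label{trace}
Let $p\neq3$ and $N=pM$. Then $\Tr_Mf\equiv f\pmod p$ for $f\in V_g^\circ$. Hence $g\to g'\pmod p$, and $V_g$ is $p$-good, or nearly $2$-good, if $V_{g'}$ is. If $p=2$ and $g\in\{6A,6C,10A,14A,18A\}$, then $g\to g'\pmod4$.
\end{lemma}

\begin{proof}
By Table \ref{classes}, $\psi_g$ is the restriction of $\psi_{g'}$. So the holomorphic elements of $V_{g'}$ lie in $V_g$, and the second assertion follows from the first.

Let $p\ge5$. Let $\phi$, of weight $k$, be the norm to $\Gamma_0(p)$ of a suitable power of $f_i$. It is holomorphic at $0$. Suppose that $v_p(\phi|S)=v_p(\phi)-n$ with $n>0$. Rescale $\phi$ and restrict it to the component through $0$ of $X_0(p)$ modulo $p$. We get a non-zero section of a bundle of degree $kp/12$. It vanishes to order at least $n$ at the supersingular points, which have mass $(p-1)/12$. So $n\le kp/(p-1)$, as in \cite[VII.3.20]{DR}. By (Q),
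\[
v_p(f|\gamma)\ge-\frac p{2(p-1)}>-1\qquad\text{for }\gamma\notin\Gamma_0(p).
\]
This valuation is an integer, since $f_i/\theta_i$ has a rational expansion at $0$. Finally, $\Tr_Mf-f$ is a unit times $\sum_{j=0}^{p-1}f|\gamma U^j$ for one such $\gamma$, and this sum is $p$ times a subseries of $f|\gamma$.

Let $p=2$ and $\alpha=f_0/\theta_0$. Then $f=\Tr_{2M}(f_0,0)$, and we have $v_2(\alpha)\ge0$ and $v'(\alpha)\ge-1$. The norm of $\alpha^3$ to $\Gamma_0(4)$ is a Laurent polynomial in $t=16\theta_0^4/\theta_1^4$. The valuations $v_2$, $v'$ and $v''$ are the Gauss valuations on the circles $|t|=1$, $|t|=|256|$ and $|t-16|=|256|$. By concavity, the valuation on $|t|=|16|$ is at least the mean of the first two. Shrinking this circle about $t=16$ gives
\[
v''(\alpha)\ge-\frac12+\frac{4n}\mu ,
\]
where $n$ is the number of zeros of $\alpha$ with $|t-16|\le|256|$. This count includes the order at the cusp $\tau=0$. As $v''(\alpha)\in\Z$, we get $v''(\alpha)\ge0$, and \eqref{two} gives the congruence modulo $2$. It gives a congruence modulo $4$ if $8n>\mu$.

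For $6A$ we have $\mu=4$, and the multiplier forces $n\ge\frac23$. In the other cases the expansion of $\alpha$ at $0$ is integral, so subtracting an integral multiple of $\theta$ makes $n\ge1$. This settles $6C$ and $10A$, where $\mu=4$ and $6$. For $14A$ we have $\mu=8$, and $n$ is even, because it is the value of $Z$ on the rescaled Atkin--Lehner transform $\alpha|w_4$. For $18A$ we have $\mu=12$. The expansion of $\vartheta_0/\theta_0$ at $0$ is $q^{1/36}+\cdots$, so subtracting an integral multiple of $\vartheta$ makes $n\ge2$.
\end{proof}

\subsection{Integer Coefficients}
We prove Proposition \ref{good} in six cases. By induction on $N$ and Lemma \ref{trace}, we may omit any prime $p\ne3$ that divides $N$ exactly once. We use that $X_0(28)$, $X_0(30)$, $X_0(31)$ and $X_0(39)$ are hyperelliptic, with involutions $w_7$, $w_{15}$, $w_{31}$ and $w_{39}$ \cite{Ogg}. These involutions fix no cusp.

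\smallskip\noindent\emph{Case 1: $4\mid N$.} Apply Lemma \ref{line} to each component. The genus is zero for $N\le12$, and Table \ref{deg} lists the other degrees. Part (c) covers every class except $24AB$ and $28A$.

For $24AB$ the degree is $0$. If $\mathcal L$ is trivial, part (a) suffices. Otherwise the section of $\mathcal L(\infty)$ has a single free zero. This is a rational point other than $\infty$, hence a cusp. So the section has no zero in the punctured disc, and it is $p$-integral when made monic. Part (b) supplies the higher poles.

For $28A$ the degree is $1$, with monic sections $\theta_0$ and $\theta_1/2$. Each has its free zero at a cusp $P\ne\infty$. The class $P-\infty$ has order greater than $2$, because $\infty$ is not a Weierstrass point. So part (a) applies.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
g&12C&20A&24AB&24CD&28A&36A,\,36BC\\\hline
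\delta&0,\,0&-1,\,-1&0,\,0&-1,\,-1&1,\,1&2,\,2\\
z_0,\,z_1&0,\,1&-1,\,-\frac12&\frac13,\,\frac13&-\frac13,\,-\frac13&1,\,2&2,\,3\\
b_0,\,b_1&\frac13,\,\frac14&\frac12,\,-\frac34&0,\,\frac14&-\frac13,\,-\frac1{12}&1,\,\frac54&2,\,\frac94
\end{array}
\]
\caption{Degrees of the two components, and the bounds in Lemma \ref{top2}.}\label{deg}
\end{table}

\smallskip\noindent\emph{Case 2: $N\mid18$ and $g\ne18B$.} The functions with multiplier $\psi_g$ that are holomorphic away from $\infty$ form a space of degree $0$ or $-1$. By Lemma \ref{line}(b), one of them is a $p$-integral series $e_g=q^{-1}+\cdots$. Let $t=q^{-1}+\cdots$ be an integral Hauptmodul. The forms $t^ke_g\theta$ and $t^kf^g$ are monic and realize every pole order, which settles odd $p$. For $p=2$ and $N=1$, replace $f^g$ by Zagier's integral form $f_3$ \cite{Z}. For $p=2$ and $N=3,9$, replace it by $(e_g\theta-e'\vartheta)/3$, where $e'$ is the analogue of $e_g$ for $\psi_g\psi_{3A}^{-1}$.

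\smallskip\noindent\emph{Case 3: $N=27$.} The function $e_g=\eta_3/\eta_{27}$ has multiplier $\psi_g$, and $\vartheta(9\tau)\in V_g$. The functions $h$ with $h\vartheta\in V_g$ have orders at least $-\frac23,\frac13,\frac13$ at the cusps $1,3,3$, and form a space of degree $0$. For $n\geq2$, Lemma \ref{line}(b) gives a $p$-integral $h_n=q^{-n}+\cdots$ in this space. It also gives a $p$-integral modular function $x_n=q^{-n}+\cdots$ with no other pole. The forms
\begin{equation}\label{gen27}
e_g\theta,\qquad e_g\xi,\qquad x_n\vartheta(9\tau),\qquad x_n\vartheta(9\tau)-h_n\vartheta
\end{equation}
are monic and realize every pole order.

\smallskip\noindent\emph{Case 4: $18B$ and $21A$.} For $18B$, the forced orders of $[\vartheta,f]$ at the cusps $1,2,3,3,6,6,9,18$ are $\frac76,\frac7{12},\frac16,\frac16,\frac7{12},\frac7{12},\frac12,\frac14$. For $21A$ they are $\frac{11}{12},\frac34,\frac5{12},\frac14$ at the cusps $1,3,7,21$, and $\frac23$ at both elliptic points. (In such lists the entry at $\infty$ is $\kappa$.) The degree is $-1$ in both cases. So $[\vartheta,f^g]=q^{-3/4}+\cdots$ is integral and has no free zero. Hence every $f\in V_g$ can be written as
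\begin{equation}\label{split}
f=xf^g+h\vartheta,\qquad x=[\vartheta,f]/[\vartheta,f^g],
\end{equation}
where $x$ is a modular function with a pole only at $\infty$. If $f$ has $p$-integral principal part, then $x$ is $p$-integral by Lemma \ref{line}(a). The space of functions $h$ that occur is $p$-good, since the genus is zero for $18B$ and the bundle is trivial for $21A$. As $2f^g$ is integral, the claim follows.

\smallskip\noindent\emph{Case 5: $N\in\{5,7,10,13,14,19,31\}$.} Here $r=0$, and we may assume that $p\nmid N$. Let $f\in V_g^\circ$ have principal part divisible by $p$. We first show that $[\theta,f]\equiv0\pmod p$. Since $[\theta,f]/\eta^6$ has weight $-2$ and trivial multiplier, the bundle has class
\[
\sum_{\text{cusps }P}\bigl(\lfloor w_P/4\rfloor-1\bigr)P-K-\sum_{x\text{ elliptic}}x,
\]
where $K$ is the canonical class. For $N=5,7,10,13$ the degree is $-1$. For $N=14$ it is $0$, and the class is non-trivial, because the eta product with the forced orders is $(\eta_1\eta_2^7\eta_7^5/\eta_{14})^{1/6}$. For $N=19,31$ the two cusps form a fibre of $X_0(N)\to X_0(N)/w_N\cong\mathbb P^1$, and so do the two elliptic points. The class $[0]-[\infty]$ has order $3$ and $5$ respectively. For $N=19$ our class is therefore $2([0]-[\infty])$, of order $3$. Lemma \ref{line}(a) covers all these levels. For $N=31$ the class is $2[\infty]-[0]$. A section modulo $p$ would make $2[\infty]$ canonical on a smooth curve of genus $2$. This is impossible because $[0]+[\infty]$ is canonical.

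Now write $f=\alpha\theta+\beta\theta'$, with $\theta'=\vartheta$ if $p\ne3$ and $\theta'=(0,\theta_1)$ if $p=3$. The form $[\theta,\theta']$ has unit leading coefficient and no zero on $\HH$. So $\alpha$ and $\beta$ are $p$-integral modular functions of level prime to $p$, holomorphic on $\HH$, and $\beta\equiv0$. By (Q), $f|\gamma\equiv(\alpha|\gamma)\theta$ for all $\gamma\in\SL_2(\Z)$. Thus $\bar\alpha$ has no pole at any cusp, and it is constant.

\smallskip\noindent\emph{Case 6: $N=15,30,39$.} Put $\ell=5,5,13$ respectively. We may assume that $p=3$ or $p\nmid N$. Let $\vartheta'=\vartheta(\ell\tau)$, which has multiplier $\psi_g\cdot\left(\frac\ell\cdot\right)$, and let $\Omega=[\vartheta,\vartheta']=q^{1/4}+\cdots$. If $\ell=5$, then $\Omega=\eta_1\eta_5$. If $\ell=13$, then $\Omega$ has orders $\frac{17}{12},\frac14,\frac{17}{12},\frac14$ at the cusps $1,3,13,39$ and $\frac23$ at both elliptic points, and no other zero. Since
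\[
\Omega f=[f,\vartheta']\,\vartheta+[\vartheta,f]\,\vartheta',
\]
it is enough to prove the following for $f$ with $p$-integral principal part.
\begin{enumerate}
\item[(i)] The form $[f,\vartheta']$ is $p$-integral, after subtracting a multiple of $\vartheta$ from $f$ if $N=39$.
\item[(ii)] The form $2[\vartheta,f]$ is $p$-integral.
\end{enumerate}

We prove (i) with Lemma \ref{line}(a). For $N=15$ the forced orders at the cusps $1,3,5,15$ are $\frac5{12},\frac14,\frac{13}{12},\frac14$, and the degree is $0$. The matching eta product is $(\eta_1\eta_3\eta_5^7/\eta_{15})^{1/4}$, so the class has order greater than $2$. For $N=39$ the degree is $1$, and $\Omega$ is a monic section with its free zero at $\tau=0$. The class $[0]-[\infty]$ has order greater than $2$, as in Case 1.

For $N=30$ the degree is $1$. We compare the forced orders with those of $\phi=\eta_6^2\eta_{15}^3/(\eta_3\eta_{30}^2)$:
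\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
c&1&2&3&5&6&10&15&30\\\hline
{[f,\vartheta']}&\frac56&\frac5{12}&\frac12&\frac76&\frac14&\frac{13}{12}&\frac12&\frac14\\
\phi&\frac16&\frac7{12}&\frac12&\frac56&\frac74&-\frac1{12}&\frac52&-\frac14
\end{array}
\]
The form $[f,\vartheta']$ has the multiplier of $\Omega\eta_3^2/\eta_1^6$. By the usual criterion for eta quotients, $\phi[f,\vartheta']$ is then a weight $2$ form with trivial multiplier. It vanishes at the cusps other than $\infty$, so its constant term is zero. This excludes a reduction of order $\frac14$. A reduction of order $\frac54$ would make $\mathcal L(-\infty)$ trivial. Then $[\frac15]+[\frac16]+2[\frac1{15}]$ would be a canonical divisor, but it is not stable under $w_{15}$.

For (ii), consider $y=[\vartheta,f]/\Omega$, a function with character $\left(\frac\ell\cdot\right)$. Away from $\infty$ it has no pole if $N=15$, and at most a simple pole at the cusp $\ell$ otherwise. The space containing $y^2$ is $p$-good, and its elements that are holomorphic at $\infty$ are constant. This is clear for $N=15$. For $N=30,39$ and $p\nmid N$, it holds because the hyperelliptic involution moves the cusp $\ell$ modulo $p$. For $p=3$ the two components of the special fibre meet in four points. A function that is integral on the component through $\infty$ but not on the other would, after rescaling, have four zeros and at most two poles on the other. So it is integral on both, and its reduction has no pole away from $\infty$.

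Suppose that (ii) fails. Rescale so that $v_p(y)=0$. The principal part of $y$ is then divisible by $p$, and by $4$ if $p=2$. Hence $y^2$ is constant modulo $p$, respectively modulo $8$. It follows that $y$ is congruent to a unit constant modulo $p$, respectively modulo $4$. (For $p=2$, write $y=c+2z$; then $z+z^2$ is constant modulo $2$, and so is $z$.) But $y|\gamma=-y$ for some $\gamma\in\Gamma_0(N)$, which contradicts (Q). This proves Proposition \ref{good}. \qed

\subsection{Congruences Between Levels}

\begin{lemma}\label{top2}
Let $p=2$, and let $g$ be a class in Table \ref{deg}. If $f\in V_g^\circ$ and $f^*\in V_{g'}^\circ$ have the same principal part, then $f-f^*$ is a square series modulo $2$. Moreover $g\to g'\pmod2$.
\end{lemma}

\begin{proof}
Here $M\in\{3,5,7,9\}$. The forms $t^ke_{g'}\theta$ and $t^kf^{g'}$, defined as in Case 2, realize all principal parts, and $V_{g'}$ is $2$-good. So $f^*$ exists for every $f$, and the second assertion follows from the first.

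Modulo $2$ we have
\[
f_1^*\equiv[\theta,f^*],\qquad f_0^{*8}+f_1^{*8}\equiv f_0^{*8}+14f_0^{*4}f_1^{*4}+f_1^{*8}.
\]
The right-hand sides are scalar forms of weights $1$ and $4$ on $\Gamma_0(M)$. By \eqref{Zbound}, $Z(f_i^*)\le\mu/12$. For $M=5$ the two elliptic points improve this to $Z(f_1^*)\le-\frac12$. Also by \eqref{Zbound}, $Z(f_i)\le z_i$, with $z_i$ as in Table \ref{deg}.

The difference $\phi_i=\bar f_i-\bar f_i^*$ has no pole on the ordinary locus. Take the larger of the two bounds for $Z$, and subtract the forced orders at the other cusps of $X_0(M)$. This shows that $\phi_i=0$ or $\ord_\infty\phi_i\le b_i$. The conclusion persists if we add to $\phi_i$ components of holomorphic elements of $V_g^\circ$ or $V_{g'}^\circ$, which are square series. Using $\theta_0$, $\theta_1/2$, $\vartheta_i$, $\xi_i$ and $\theta_1(9\tau)/2$ as available, we can cancel every possible leading term, except $q$ and $q^{5/4}$ for $N=28$, and $q^2$ and $q^{5/4}$ for $N=36$.

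Let $N=28$. Then $Z(\phi_0)$ is even and at most $1$, so $\phi_0$ is constant. Choose $c$ so that $f_1-c\theta_1/2$ vanishes at $\tau=0$. After rescaling, this form has $Z\le1$, whereas $Z(\theta_1/2)=2$. So $c$ is $2$-integral, and we may assume that $Z(\phi_1)\le1$. But $Z(\phi_1)$ is even, since $\phi_1/(\theta_1/2)$ is a rational function. Hence $\phi_1=0$.

Let $N=36$. The translation $\tau\mapsto\tau+\frac43$ allows us to split both forms according to the class of $n$ modulo $3$ in $q^{n/4}$. The two exceptional terms belong to the class $2$. If $f$ lies in this class, the translation multiplies $f_i/\theta_i(9\tau)$ by a non-trivial root of unity. It fixes the cusps $9$ and $18$, so $f_0$ vanishes at the first and $f_1$ at both. Then $Z(f_i)\le1$, which excludes the exceptional terms.
\end{proof}

\begin{lemma}\label{top3}
We have $18A,\,18B\to2A\pmod3$, as well as $27A,\,27BC\to9A\pmod3$ and $9C\to9A\pmod9$.
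\end{lemma}

\begin{proof}
Up to holomorphic forms, $V_g^\circ$ is spanned by the forms in Case 2, in \eqref{split} and in \eqref{gen27}. For $N=18$ and $N=27$, apply \eqref{Zbound} to the functions $t,x,h,e_g,x_n,h_n$ that occur there. Their forced orders at the cusps in \eqref{Zbound} have non-negative sum; for $h$ in the case $18B$ the orders are $-\frac13,\frac13,\frac23,\frac23,\frac13,\frac13$. So $Z\le0$, and the reductions are polynomials in a Hauptmodul of $\Gamma_0(M)$.

For $N=18$ we conclude from $\vartheta\equiv\theta$ and $f^g\equiv f^{2A}\pmod 3$, the latter by Theorem \ref{GMthm}. For $N=27$ we note that $t=\eta_1^3/\eta_9^3+3$ is congruent to $j$ modulo $3$, and that $V_{9A}$ contains $\Z[t]\theta+\Z[t]\xi$. Finally, $V_{9C}^\circ$ is spanned by the $t^ke_{9C}\theta$ and $t^ke_{9C}\xi$, where $e_{9C}=(t^3-27)^{1/3}\equiv t\pmod9$.
\end{proof}

\section{Proof of Theorem \ref{main}: Integer Multiplicities}\label{mult}

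We verify the hypothesis of Lemma \ref{global}. Each relation $g\to g'$ is used, through Proposition \ref{good} and Lemma \ref{lift}, to choose $F_g$ congruent to $F_{g'}$. Tuples are listed in the order of Table \ref{sections}, and $\chi_n$ is an irreducible character of degree $n$. For odd $p$ we always take $\mathbf B=(f^g)$ in Lemma \ref{ring}.

\subsection{The Primes $p\ge5$}
A section is either a single class whose centralizer has order prime to $p$, or a pair $\{g',g\}$. In the first case any $p$-integral $F_g$ will do. In the second we need $F_g\equiv F_{g'}$ modulo the $p$-part of $|C(g')|$. Lemma \ref{trace} gives this, unless the pair is $\{1A,5A\}$ or $\{1A,7A\}$, where the moduli are $125$ and $49$. With $t=(\eta_1/\eta_p)^{24/(p-1)}$ we have, respectively,
\[
j=\frac{(t^2+250t+3125)^3}{t^5},\qquad j=\frac{(t^2+13t+49)(t^2+245t+2401)^3}{t^7}.
\]
So $j\equiv t+c$ to the required modulus, for a constant $c$. Apply Lemma \ref{ring} with $R=L_\Sigma$, $\mathbf T=(j,t+c)$ and $\mathbf A=\mathbf T\theta$.

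\subsection{The Prime $3$}\label{three}
Outside the sections of $1A$, $2A$ and $4A$, no centralizer order is divisible by $9$, so any $3$-integral $F_g$ will do. In each of these three sections we apply Lemma \ref{ring} to the classes of order at most $12$, with $R$ the restriction of $R_\Sigma$ to those classes.

\smallskip\noindent\emph{The section of $1A$.} Let $t=\eta_1^3/\eta_9^3+3$, $u=1/t$ and $Q=t^2+3t+9$. We may take $e_{9A}=e_{9B}=t$ and
\begin{align*}
e_{3A}&=(t-3)(t+6)^2/Q=t+6-27u-81u^2+\cdots,\\
e_{3B}&=(t-3)^3/Q=t-12+54u-81u^2+\cdots,\\
e_{3C}&=(t-3)^2(t+6)/Q=t-3-27u+162u^2+\cdots,\\
e_{9C}&=(t^3-27)^{1/3}\equiv t-9u^2\pmod{81}.
\end{align*}
In the first three series the coefficient of $u^k$, for $k\ge1$, is $-3^{k+2}$ or $2\cdot3^{k+2}$. Since $j=(e_{3B}+27)(e_{3B}+243)^3/e_{3B}^3$, the function $e_{1A}=j-756$ is congruent to $e_{3B}$ modulo $3^9$. The ideal $I_\Sigma$ contains $3^9\one_{1A}$, $3^6\one_{3A}$, $3^6\one_{3C}$ and $27\cdot\one_{9C}$. Let $\rho_i$ be the rows in Table \ref{lattice}, restricted to the first seven classes, and put
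\[
\mathbf T=(e_{1A},e_{3B},e_{3B},e_{3B},t-12,t-12,t-12).
\]
Modulo $I_\Sigma$, the coefficients of the positive powers of $u$ in $\mathbf T$ are multiples of $27\rho_1-\rho_5-\rho_7$. Those of $(e_g)-\mathbf T$ vanish modulo $I_\Sigma$, except for the coefficients of $u$ and $u^2$, which are
\begin{align*}
(0,-81,0,-81,0,0,0)&=-9\rho_2+8\rho_3+7\rho_4+8\rho_7,\\
(0,0,0,243,0,0,-9)&=3\rho_4-\rho_6 .
\end{align*}
Add constants to the four $e_g$ with trivial multiplier, so that the constant term of the tuple becomes $\frac12(\chi_{248}-2)$. Multiplying by $\theta$ then gives $\mathbf A$, and Lemma \ref{ring} applies.

By Lemma \ref{top3} we can arrange that $F_{9C}\equiv F_{9A}\pmod9$ and $F_{27A}=F_{27BC}\equiv F_{9A}\pmod3$. Let $x$ be a coefficient of $(F_g)$, and choose $x'\in R_\Sigma$ agreeing with it on the first seven classes. By Table \ref{lattice},
\[
x'(27BC)-x'(27A)\equiv x'(9C)-x'(9A)\pmod9 .
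\]
So the last two entries of $x-x'$ are divisible by $3$ and congruent modulo $9$. The last two rows of Table \ref{lattice} now show that $3x\in L_\Sigma$.

\smallskip\noindent\emph{The section of $2A$.} Let $t=\eta_2^8\eta_3^4/(\eta_1^4\eta_6^8)$. Then
\begin{gather*}
t_2:=\eta_1^{24}/\eta_2^{24}+28=(t-9)^3(t-1)/t^3+28\equiv t\pmod{27},\\
e_{6A}=t(1-9/t)^{1/3}\equiv t-3,\qquad e_{6B}=t(1-9/t)^{2/3}\equiv t+3\pmod9 .
\end{gather*}
Take $\mathbf T=(t_2,t,t,t)$ and $\mathbf A=(t_2+9,e_{6A},e_{6B},t)\theta$. Modulo $I_\Sigma$ these are $t$ and $(t+1-\chi_{248})\theta$, so Lemma \ref{ring} applies. As $I_\Sigma$ contains $3\cdot\one_{18A}$ and $3\cdot\one_{18B}$, Lemma \ref{top3} takes care of the remaining two classes.

\smallskip\noindent\emph{The section of $4A$.} Let $t=\eta_4^4\eta_6^2/(\eta_2^2\eta_{12}^4)$. Then
\begin{equation}\label{t12}
\eta_1^8/\eta_4^8=(t-3)^3(t+1)/t^3\equiv t-8\pmod9 .
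\end{equation}
Take $\mathbf T=(\eta_1^8/\eta_4^8+8,t,t)$ and $\mathbf A=\mathbf T\cdot(\theta,\vartheta,\theta)$. Modulo $I_\Sigma$ these are $t$ and $t\theta$. By \eqref{extra}, any $3$-integral choice of $F_{36A}=F_{36BC}$ completes the tuple.

\subsection{The Prime $2$}
For the sections consisting of one class, and for $\{9C,18B\}$, the bounds on denominators in Lemma \ref{lift} suffice.

For $\{15AB,30AB\}$, choose $F_{15AB}$ with $2F_{15AB}$ integral. If $f\in V_{30AB}$ has integral principal part, then $(F_{15AB},f)=c_{f-\Tr_{15}f}(D)$ is integral, by Proposition \ref{good} and Lemma \ref{trace}. By (E) there is an $F_{30AB}$ with $F_{30AB}-F_{15AB}$ integral, as required.

In the sections of $3B$, $5A$, $7A$ and $9A$, the classes have orders $M$, $2M$ and $4M$. The centralizer orders have $2$-part $8$ at order $M$ and $4$ at order $4M$. So the congruences modulo $4$ and $2$ given by Lemmas \ref{trace} and \ref{top2} suffice. Three sections remain.

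\smallskip\noindent\emph{The section of $1A$.} Put $y=\theta_1/\theta_0$, $u=y^4/16$, $t=1/u$, $s=(1-16u)^{1/2}$ and $\nu=(1+s)/2$. Then $t+256u$, $t$ and $t\nu$ are Hauptmoduln of levels $2$, $4$ and $8$. The cusps $1,2,4$ of $X_0(8)$ are at $s=0,\infty,-1$. By \eqref{orders}, the following functions have multiplier $\psi_g$ and a pole only at $\infty$:
\begin{align*}
e_{4B}&=ts\equiv t-8-32u\pmod{256},\\
e_{8A}&=t\nu s^{1/2}\equiv t-8-24u+32u^3\pmod{64},\\
e_{8B}&=t\nu^{3/2}s^{1/4}\equiv t-8-20u+8u^3\pmod{16}.
\end{align*}
The last two congruences follow by taking roots in
\[
\nu^2s\equiv1-16u+16u^2\pmod{128},\qquad \nu^6s\equiv1-32u+48u^2\pmod{64}.
\]
Put $e_{4A}=t-16$. For the classes of orders $4$ and $8$, let $A_g=(e_g\theta_0,0)$ and $B_g=(0,e_g\theta_1/2)$. For the other two, let
\begin{align*}
A_{2A}&=(t\theta_0,\ 256u\theta_1),&A_{1A}&=\Tr_1A_{2A}-288\theta,\\
B_{2A}&=(128u\theta_0,\ t\theta_1/2),&B_{1A}&=\Tr_1B_{2A}-16\theta .
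\end{align*}
To compute the traces, recall that $y|S=(1-y)/(1+y)$. If $f$ has level $2$, with $f_0=\alpha\theta_0$ and $(1+y)(\alpha|S)=\sum k_ny^n$, then
\[
\Tr_1f-f=2\Bigl(\theta_0\sum k_{4n}(16u)^n,\ \theta_1\sum k_{4n+1}(16u)^n\Bigr).
\]
For $\alpha=t$ and $\alpha=128u$ the series $\sum k_ny^n$ are
\begin{align*}
16(1+y)^5/(1-y)^4&=16(1+9y+40y^2+120y^3+280y^4+552y^5+\cdots),\\
8(1-y)^4/(1+y)^3&=8(1-7y+24y^2-56y^3+104y^4-168y^5+\cdots).
\end{align*}
The omitted coefficients in parentheses are divisible by $8$, because $(1+y)^4\equiv(1-y)^4\pmod 8$. So the terms $u^n$ with $n\ge2$ vanish modulo $2^{15}$. Table \ref{chars} now shows that, modulo $I_\Sigma$,
\[
\mathbf A\equiv(X\theta_0,\ 4Y\theta_1/2),\qquad \mathbf B\equiv(Y\theta_0,\ X\theta_1/2),
\]
where $Y=(\chi_{27000}-\chi_{248})u$ and
\begin{align*}
X={}&t-(\chi_{248}+8)-(\chi_{85995}+21)u\\
&+(14-14\chi_{248}+5\chi_{4123}-2\chi_{27000}+\chi_{85995})u^3 .
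\end{align*}
Finally, $j=(t_2+256)^3/t_2^2$ with $t_2=t-32+256u$. Hence
\begin{align*}
\mathbf T&=(j-736,\ t+256u,\ t,\ t,\ t\nu+4,\ t\nu+4)\\
&\equiv t+(\chi_{85995}+3\chi_{27000}-\chi_{4123}+5\chi_{248}-16)u\pmod{I_\Sigma}.
\end{align*}
Lemma \ref{ring} applies with $R=R_\Sigma$.

\smallskip
For the last two sections let $t$ be as in \eqref{t12}, and use \eqref{two} with $M=3$. The values of $t$ at the cusps $1,2,3,4,6$ are $3,-3,-1,0,1$. We have
\begin{equation}\label{val}
t|\sigma^2=1+\frac4{t-1},\qquad v''(t-3)=v''(t+1)=2 .
\end{equation}
For the second statement, note that by \eqref{t12} the norms of $t-3$ and $t+1$ to $\Gamma_0(4)$ are odd multiples of $\eta_1^8/\eta_4^8$, which has $v''=8$.

\smallskip\noindent\emph{The section of $3A$.} Let $\Lambda$ be the module of $2$-integral triples $x$ with $2(x_1,x_2,x_3,x_1)\in L_\Sigma$. Using \eqref{extra} and $\chi_{248}$, we see that $\Lambda$ contains
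\[
(1,1,1),\qquad(12,-4,0),\qquad(32,0,0),\qquad(8,8,0).
\]
Take forms in $V_{3A}$, $V_{6B}$ and $V_{12AB}$ with a common integral principal part. We claim that their coefficients $c(D)$ form a triple in $\Lambda$. By duality, $(F_{3A},F_{6B},F_{12AB})$ then has coefficients in $\Lambda$, and we finish by choosing $F_{24AB}\equiv F_{3A}\pmod2$.

The module $V_{12AB}^\circ$ is spanned by the forms $f=P(t)(\vartheta_0,0)$ and $f=P(t)(0,\vartheta_1)$ with $P\in\Z_{(2)}[t]$. The corresponding triple of forms is $(\Tr_3f,\Tr_6f,f)$. Suppose that $(t+1)^2\mid P$. By \eqref{two} and \eqref{val}, $\Tr_6f-f$ is a square series modulo $16$, and $\Tr_3f\equiv\Tr_6f\pmod{32}$. So the claim holds for these $P$.

It remains to treat one triple with leading term $q^{-3/4}$ and one with leading term $q^{-1}$. The first is provided by Theorem \ref{GMthm}, together with Lemma \ref{top2} for $24AB$. For the second take $(t_3,t_6,t)\vartheta$, with the Hauptmoduln
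\[
t_6=t+\frac4{t-1},\qquad t_3=t_6+48z+64z^2,\qquad\text{where }z=\frac{t-1}{(t+1)^2}.
\]
Its coefficients lie in $\Lambda$, since $t_6\equiv t\pmod4$ and
\[
t_3+3t_6-4t=64\Bigl(\frac{t^2-t+1}{(t+1)^2(t-1)}+z^2\Bigr).
\]

\smallskip\noindent\emph{The section of $3C$.} Choose integral $F_{3C}\equiv F_{6A}\pmod4$ and $F_{24CD}\equiv F_{3C}\pmod2$. Put $G=\frac12(F_{3C}+F_{6A})$. It suffices to find $F_{12D}\equiv G\pmod4$, because each coefficient $x$ of the tuple then satisfies
\[
2x=2x_3+\tfrac12(x_2-x_3)\chi_{248}+2(x_1+x_2-2x_3)\one_{3C}+2(x_4-x_3)\one_{24CD}\in L_\Sigma .
\]
The forms
\[
f^{(0)}=(t^2-9)^{2/3}t^{2/3}(\theta_0,0),\qquad f^{(1)}=(t^2-9)^{2/3}t^{-1/3}(0,\theta_1/2)
\]
have multiplier $\psi_{3C}$ on $\Gamma_0(12)$ and a pole only at $\infty$. By \eqref{orders}, $V_{12D}^\circ$ is generated over $\Z_{(2)}[t]$ by $\lambda f^{(0)}$ and $\lambda f^{(1)}$, where
\[
\lambda=\Bigl(\frac{t^2-1}{t^2-9}\Bigr)^{1/2}\equiv1\pmod4 .
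\]
By Lemma \ref{lift}, we must show that $2(G,f)\equiv0\pmod8$ for all $f$ in the $\Z_{(2)}[t]$-span of $f^{(0)}$ and $f^{(1)}$. Here $2(G,f)$ is the coefficient $c(D)$ of $2f-\Tr_3f-\Tr_6f$.

By \eqref{val}, the pair $(v',v'')$ equals $(3,3)$ on $t^2-9$, $(2,1)$ on $t-1$, and $(0,0)$ on $t$. So \eqref{two} proves the congruence for all multiples of $f^{(0)}$ and of $(t-1)f^{(1)}$.

For $f^{(1)}$ itself, which has principal part $q^{-3/4}$, we need $x_1+x_2-2x_3\equiv0\pmod8$, where now $x=(c_{f^g}(D))_{g\in\Sigma}$. The entries of $x$ are $2$-integral, and they are congruent modulo $2$ by \eqref{two} and Lemma \ref{top2}. A Sylow $2$-subgroup of $C(3C)\cong3^5{:}2A_6$ is quaternion of order $16$. Averaging the virtual character $(2c_{f^g}(D))_g$ over its coset through the central $3C$ element gives
\[
x_1+x_2+10x_3+4x_4\equiv0\pmod8 .
\]
This is the required congruence, since $x_3\equiv x_4\pmod2$.

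\smallskip
All sections have been treated, so Lemma \ref{global} gives a module with polar part $6q^{-D}$. Two such modules differ by an element of $\bigoplus S_g$ with coefficients in $L$, and any such element may be added. These elements form a lattice of full rank, because each $S_g$ has a basis with integer coefficients. This proves Theorem \ref{main}(a).

\begin{remark}
We do not compute a basis of this lattice. The one tabulated in the arXiv version of \cite{Kh} needs a correction at $28A$, since $14\cdot\one_{28A}$ has inner product $\frac12$ with the trivial character. We have made no use of that table.
\end{remark}

\subsection{Sharpness}\label{sharp}
If $D$ is a square, pairing the graded dimension with $\theta$ gives $2m=0$. This proves (b).

Let $W$ have polar part $mq^{-5}$. Pairing with the forms $f^g$ shows that each character of degree $85995$ has multiplicity $m/2$ in $W_3$. So $m$ is even. For $g$ in the $3$-section of $1A$, pairing with $e_g\theta$ gives
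\[
\tr(g|W_4)+2\tr(g|W_3)=-2m(1+b(g)),
\]
where $b(g)$ is the coefficient of $q$ in $e_g$. By Section \ref{three} and Case 3,
\[
b=(196884,-27,54,-27,0,0,0,0,0).
\]
The vector $(1214,216,1,27,81,-81,-1458,-2187,2187)$ is orthogonal modulo $3^{10}$ to every row of Table \ref{lattice}. Its product with $b$ is $12143\cdot3^9$, and $3\nmid12143$. Hence $3\mid m$. The converse follows from (a), and the proof of Theorem \ref{main} is complete. \qed

\section{Elliptic Curves}\label{curves}

\begin{proof}[Proof of Theorem \ref{ell}]
Let $K=\Q(\sqrt{Dd})$, and let $\chi$ be the genus character attached to the factorization $D\cdot d$. The graded dimension of $W$ is $6$ times the series \eqref{zag}. By \cite[Theorem 6]{Z},
\[
\dim W_{|d|}=-\frac6{\sqrt D}\sum_{\mathfrak a}\chi(\mathfrak a)j(\mathfrak a),
\]
where $\mathfrak a$ runs over the ideal classes of $K$. Since $19$ is inert in $K$, each $j(\mathfrak a)$ reduces, at a fixed prime above $19$, to one of the two supersingular invariants $7$ and $18$. Let $n$ be the sum of $\chi(\mathfrak a)$ over the classes that reduce to $7$. As $\chi$ is non-trivial, the displayed sum is congruent to $-11n$. The hypothesis therefore gives $n\ne0$.

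The eigenfunction on the supersingular set attached to $E$ takes different values at the two points, so its $\chi$-period is a non-zero multiple of $n$. By Gross's formula \cite{Gr,Zh}, the square of this period is a non-zero multiple of
\[
L(E/K,\chi,1)=L(E^D,1)L(E^d,1).
\]
Both factors are therefore non-zero, and Kolyvagin's theorem \cite{Ko} shows that $E^D(\Q)$ and $E^d(\Q)$ are finite.
\end{proof}

\clearpage
\appendix
\section{Tables}

The numbers $r_g$ are the quotients $v_g/h_g$ of \cite{Kh}, and Table \ref{lattice} is the basis computed from the character table in \cite[Example 2]{Kh}. The other data are from \cite{At}.

\begin{table}[ht]
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc|ccc|ccc}
g&r_g&|C(g)|&g&r_g&|C(g)|&g&r_g&|C(g)|\\\hline
1A&0&|Th|&8B&\frac14&96&19A&0&19\\
2A&0&2^{15}3^4\cdot35&9A&0&2^33^6&20A&\frac12&20\\
3A&\frac13&2^63^7\cdot91&9B&0&3^6&21A&\frac13&21\\
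3B&0&2^33^{10}&9C&\frac13&162&24AB&\frac16&24\\
3C&\frac23&2^43^7\cdot5&10A&0&120&24CD&\frac1{12}&24\\
4A&0&2^{11}3^3\cdot7&12AB&\frac13&288&27A&\frac13&27\\
4B&\frac12&2^9\cdot15&12C&0&108&27BC&\frac13&27\\
5A&0&3000&12D&\frac16&24&28A&0&28\\
6A&\frac13&2160&13A&0&39&30AB&\frac23&30\\
6B&\frac23&1728&14A&0&56&31AB&0&31\\
6C&0&648&15AB&\frac13&30&36A&0&36\\
7A&0&1176&18A&0&72&36BC&0&36\\
8A&\frac12&384&18B&\frac23&18&39AB&\frac13&39
\end{array}
\]}
\caption{Multipliers and centralizer orders. Here $|Th|=2^{15}3^{10}5^37^2\cdot13\cdot19\cdot31$.}\label{classes}
\end{table}

\begin{table}[ht]
{\small
\[
\begin{array}{c|l|l}
p&\Sigma&\chi_{248}\text{ on }\Sigma\text{, where used}\\\hline
2&1A,2A,4A,4B,8A,8B&248,-8,8,0,0,0\\
2&3A,6B,12AB,24AB&14,-2,2,0\\
2&3C,6A,12D,24CD&-4,4,0,0\\
2&3B,6C,12C&\\
2&5A,10A,20A&\\
2&7A,14A,28A&\\
2&9A,18A,36A,36BC&\\\hline
3&1A,3A,3B,3C,9A,9B,9C,27A,27BC&248,14,5,-4,5,-4,2,2,-1\\
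3&2A,6A,6B,6C,18A,18B&-8,4,-2,1,1,-2\\
3&4A,12AB,12C,36A,36BC&
\end{array}
\]}
\caption{The sections with more than two classes.}\label{sections}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|rrrrrr}
&1A&2A&4A&4B&8A&8B\\\hline
\chi_{248}&248&-8&8&0&0&0\\
\chi_{4123}&4123&27&27&-5&3&-1\\
\chi_{27000}&27000&120&8&0&0&0\\
\chi_{85995}&85995&-21&-21&11&3&-1\\\hline
\text{modulus in }I_\Sigma&2^{14}&2^{14}&2^{10}&2^8&2^6&2^4
\end{array}
\]
\caption{Characters on the $2$-section of $1A$.}\label{chars}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|rrrrrrrrr}
&1A&3A&3B&3C&9A&9B&9C&27A&27BC\\\hline
\rho_1&1&1&1&1&1&1&1&1&1\\
\rho_2&0&9&1944&72&0&45&24&0&15\\
\rho_3&0&0&2187&0&0&27&0&3&3\\
\rho_4&0&0&0&81&0&27&0&0&0\\
\rho_5&0&0&0&0&27&27&0&3&3\\
\rho_6&0&0&0&0&0&81&9&6&15\\
\rho_7&0&0&0&0&0&0&27&0&18\\
\rho_8&0&0&0&0&0&0&0&9&9\\
\rho_9&0&0&0&0&0&0&0&0&27
\end{array}
\]
\caption{A basis of $L_\Sigma$ for the $3$-section of $1A$.}\label{lattice}
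\end{table}

\clearpage
\end{document}
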